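# Sparse induced subgraphs on graphs of bounded induced $P_3$-packing treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph has *induced $P_3$-packing treewidth* at most $k$ if it has a tree decomposition in which no bag meets $k+1$ pairwise anticomplete induced three-vertex paths. This parameter is at most the induced matching treewidth and can be arbitrarily smaller. For graphs of induced matching treewidth $k$, Bodlaender, Fomin, and Korhonen [SODA '26] showed how to find a maximum-weight induced subgraph of treewidth at most $w$ satisfying a $\mathsf{CMSO}_2$-sentence $\Phi$ in time $f(k,w,|\Phi|)\cdot n^{O(kw^2)}$. They asked whether at least Maximum-Weight Independent Set remains polynomial when the edges of the matching are replaced by copies of $P_3$, or by cycles.

We extend their whole theorem to induced $P_3$-packing treewidth and lower the exponent to $O(kw)$, which is optimal under ETH. It suffices that the solution be $w$-degenerate. For cycles, a construction of Bonnet and Chang shows that no such extension exists unless P = NP. We prove, however, that Maximum-Weight Independent Set is polynomial-time solvable on graphs without $k$ pairwise anticomplete cycles, or minor models of a fixed planar graph. This confirms conjectures of Bonamy et al. and of Chudnovsky, Reinald, and Thomassé.

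## 1 Introduction

A tree decomposition with large bags can still support dynamic programming, provided that few independent pieces of the graph pass through each bag. Call two vertex sets *anticomplete* if they are disjoint and no edge joins them. For $B\subseteq V(G)$, let $\alpha(B)$, $\mu(B)$, and $\pi(B)$ be the maximum number of pairwise anticomplete vertices, edges, and induced copies of $P_3$, respectively, each of which meets $B$. Taking the maximum over the bags and the minimum over all tree decompositions gives three parameters:

$$\text{tree-}\alpha(G)\ \ge\ \text{tree-}\mu(G)\ \ge\ \text{tree-}\pi(G).$$

They are the *tree-independence number*, the *induced matching treewidth* of Yolov [27], and the *induced $P_3$-packing treewidth* of Nikabadi and Rzążewski [24]. The last gap is unbounded: attaching a pendant vertex to every vertex of $K_{m,m}$ gives a graph with $\text{tree-}\mu\ge m$ and $\text{tree-}\pi\le1$.

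The following problem includes Maximum-Weight Independent Set (MWIS), Feedback Vertex Set, and Longest Induced Path.

> **Maximum-Weight Induced Subgraph of Bounded Treewidth**
> *Input:* A graph $G$, weights $\omega\colon V(G)\to\mathbb R$, an integer $w$, and a $\mathsf{CMSO}_2$-sentence $\Phi$.
> *Task:* Maximize $\omega(X)$ over the sets $X\subseteq V(G)$ with $\mathrm{tw}(G[X])\le w$ and $G[X]\models\Phi$.

Lima et al. [21] solved it in polynomial time for bounded $\text{tree-}\alpha$, and Lokshtanov, Pilipczuk, and Rzążewski [22] improved the dependence on that parameter. Bodlaender, Fomin, and Korhonen [3] solved it for $\text{tree-}\mu\le k$ in time $f(k,w,|\Phi|)\cdot n^{O(kw^2)}$. They asked whether MWIS is polynomial for bounded $\text{tree-}\pi$, or for the analogous parameter defined by cycles.

The closest progress is due to Nikabadi and Rzążewski [24]. For bounded $\text{tree-}\pi$ they solve MWIS in time $n^{O(\log^2 n)}$, and this even holds with $P_4$ in place of $P_3$. For the problem above they give a quasipolynomial-time approximation scheme when the graph is unweighted and $\Phi$ is hereditary.

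### 1.1 Our contribution

A graph is *$d$-degenerate* if each of its nonempty subgraphs has a vertex of degree at most $d$.

**Theorem 1.1.** *Let $G$ be an $n$-vertex graph with weights $\omega\colon V(G)\to\mathbb R$, let $k\ge1$ and $d\ge0$ be integers, and let $\Phi$ be a $\mathsf{CMSO}_2$-sentence. For a computable function $f$, in time*

$$f(k,d,|\Phi|)\cdot n^{O(k(d+1))}$$

*one can either certify that $\text{tree-}\pi(G)>k$, or maximize $\omega(X)$ over the sets $X$ for which $G[X]$ is $d$-degenerate and satisfies $\Phi$ (reporting if there is no such set). The same holds if a solution is a pair $Y\subseteq X$, the sentence may refer to $Y$, and the objective is $\omega(Y)$.*

Graphs of treewidth at most $w$ are $w$-degenerate, and having treewidth at most $w$ is expressible in $\mathsf{CMSO}_2$ [20]. So Theorem 1.1 contains the main theorem of [3], for a more general parameter and with exponent $O(kw)$ for $w\ge1$. It also finds a maximum-weight planar induced subgraph in time $f(k)\cdot n^{O(k)}$. Its last sentence covers the formulation of Fomin, Todinca, and Villanger [16], which was left open in [3].

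The exponent is optimal even for the most restrictive of the three parameters, with unit weights and no sentence.

**Theorem 1.2.** *Assuming the Exponential Time Hypothesis (ETH), there is $\varepsilon>0$ with the following property. For all $k\ge3$ and $w\ge1$ with $kw\ge2/\varepsilon$, no $O(n^{\varepsilon kw})$-time algorithm finds a largest induced subgraph of treewidth at most $w$ in graphs with $\text{tree-}\alpha\le k$.*

Our dynamic programming also settles the covering and partitioning problems posed in [3].

**Theorem 1.3.** *Given a vertex-weighted graph $G$ with $\text{tree-}\mu(G)\le k$, integers $w_1,\dots,w_c$, and $\mathsf{CMSO}_2$-sentences $\Phi_1,\dots,\Phi_c$, one can maximize $\omega(X_1\cup\dots\cup X_c)$ subject to $\mathrm{tw}(G[X_i])\le w_i$ and $G[X_i]\models\Phi_i$ in time $f\cdot n^{O(k\sum_i(w_i+1))}$. Here $f$ is a computable function of $k$, the $w_i$, and the $\Phi_i$. The same holds if the sets must be disjoint.*

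For cycles, the question of [3] has a negative answer. The graphs and the argument behind this come from Bonnet and Chang [5] and Czyżewska et al. [12]; we only spell out the consequence.

**Proposition 1.4.** *MWIS is NP-hard even when the input includes a path decomposition in which no bag meets three pairwise anticomplete cycles.*

This leaves the case of a single bag. Bonamy et al. [4] conjectured that Maximum Independent Set is polynomial on graphs without $k$ pairwise anticomplete cycles. Chudnovsky, Reinald, and Thomassé [9] extended the conjecture to planar minors and noted that it was open even for two cycles. Both papers give $n^{O(\log n)}$-time algorithms. We prove both conjectures.

**Theorem 1.5.** *For every planar graph $\Gamma$ and every $k$, MWIS is polynomial-time solvable on graphs without $k$ pairwise anticomplete minor models of $\Gamma$.*

**Organization of the paper.** Section 2 outlines the arguments and Section 3 collects preliminaries. Sections 4 and 5 develop the two parts of the algorithm, and Section 6 combines them to prove Theorems 1.1 and 1.3. Section 7 contains the lower bounds. Section 8, which can be read independently, proves Theorem 1.5. Section 9 lists what remains open.

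## 2 Overview

**Envelopes.** Let $X$ be a solution and $B$ a bag. After deleting a small set $C\subseteq X$, every component of $G[X\setminus C]$ that meets $B$ is a clique. We enclose these cliques in a disjoint union of cliques $H$ that has no neighbors in $X\setminus C$, and show that $n^{O(k(d+1))}$ pairs $(C,H)$ suffice for all $X$.

The first step adapts Farber's argument [15] for enumerating maximal independent sets (see also [2]), which was extended to cliques in [8, 17]. The second step removes the remaining neighbors using private neighbors, as in [27, 3]. To make that possible, we first add artificial vertices to the solution.

**Dynamic programming.** Given $(C,H)$, two parts of $X$ interact with the rest only through $C$: the part in $H$, and the remaining part below the bag. In the optimum, each is therefore the best set of its $\mathsf{CMSO}_2$-type over $C$. We store actual sets and compute their types from scratch. This avoids the inner tree decomposition of [3], whose width $O(kw^2)$ determines the exponent there. Exchange arguments of this kind appear in [1, 22].

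**Anticomplete cycles.** By [4, 9], it suffices to cover all independent sets by polynomially many $K_{t,t}$-subgraph-free sets. For bounded clique number we do this with the minimax theorem and VC-dimension, using ideas from [7, 23]. In general, at a polynomial cost, we confine the independent set to a set of bounded clique number plus $n^{1-\eta}$ further vertices, and recurse on the latter. The costs multiply to a polynomial.

## 3 Preliminaries

### 3.1 Basic definitions

For a set $X$, $N[X]$ consists of $X$ and all neighbors of its vertices, and $N(X)=N[X]\setminus X$. Components of $X$ are components of $G[X]$. A *$B$-path* is an induced $P_3$ that meets $B$. Weights are only added and compared.

**Lemma 3.1** ([24], building on [13])**.** *In time $2^{O(k^2)}n^{O(k)}$ one can find a tree decomposition whose bags $B$ satisfy $\pi(B)\le8k$, or conclude that $\text{tree-}\pi(G)>k$. The same holds for $\mu$ and $\text{tree-}\mu$.*

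By standard transformations, the decomposition may be taken to be rooted and binary with $O(n)$ nodes.

### 3.2 Types

We use graphs whose vertices carry labels from a fixed finite set $\Lambda$, which sentences may test.

**Lemma 3.2** ([10, 11])**.** *For a $\mathsf{CMSO}_2$-sentence $\Phi$ and an integer $b$, one can assign a* type *to every labeled graph $F$ with an ordered set $C$ of at most $b$ vertices, so that:*

1. *The type determines whether $F\models\Phi$.*
2. *If two graphs agree on $C$ and have equal types, their types remain equal after the same labeled graph is glued to both along $C$.*
3. *The number of types is bounded by a computable function of $|\Phi|$, $|\Lambda|$, and $b$. The type of $F$ can be computed in time $g(|\Phi|,|\Lambda|,b,\mathrm{tw}(F))\cdot|V(F)|$ for a computable $g$.*

### 3.3 Graph-theoretic observations

**Lemma 3.3.** *A connected set that meets $B$ and is not a clique contains a $B$-path.*

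*Proof.* Take a vertex $b\in B$ in the set. Within the set, either some vertex is at distance two from $b$, or $b$ is adjacent to all other vertices and so has two nonadjacent neighbors. ∎

**Lemma 3.4.** *If $\pi(B)\le k$ and $G[Z]$ is $d$-degenerate, there is $C\subseteq Z$ with $|C|\le3k(6d+1)$ such that every component of $Z\setminus C$ meeting $B$ is a clique.*

*Proof.* Let $C$ be the union of a maximal family of $m$ disjoint $B$-paths in $G[Z]$. It spans at most $3dm$ edges. By Turán's theorem, at least $m/(6d+1)$ of the paths are pairwise anticomplete, so $m\le k(6d+1)$. Now apply Lemma 3.3. ∎

**Lemma 3.5.** *If $\text{tree-}\pi(G)\le k$ and $G[Z]$ is $d$-degenerate, then $\mathrm{tw}(G[Z])\le3k(6d+1)+d$.*

*Proof.* Consider a bramble of $G[Z]$, that is, a family of connected sets no two of which are anticomplete. By the Helly property, some bag $B$ of an optimal decomposition meets all its members. Take $C$ from Lemma 3.4. All members avoiding $C$ lie in one component of $Z\setminus C$. This component meets $B$, so it is a clique with at most $d+1$ vertices. Thus $|C|+d+1$ vertices hit the bramble, and the duality theorem of Seymour and Thomas [25] gives the bound. ∎

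## 4 Bag envelopes

Let $C$ and $H$ be disjoint sets such that every component of $H$ is a clique. The pair $(C,H)$ is an *envelope* of $X$ at $B$ if

$$C\subseteq X,\qquad X\cap B\subseteq C\cup H,\qquad N(H)\cap X\subseteq C.$$

This section proves the following lemma.

**Lemma 4.1.** *Given $G$, $B$, $k\ge1$, and $d$ with $\pi(B)\le k$, one can list in time $n^{O(k(d+1))}$ pairs $(C,H)$ as above, with $|C|=O(k(d+1))$, so that every set inducing a $d$-degenerate graph has an envelope at $B$ in the list.*

### 4.1 Covering clusters

A *$B$-cluster* is a set each of whose components is a clique meeting $B$.

**Lemma 4.2.** *If $\pi(B)\le k$, one can list in time $n^{O((k+1)s)}$ a family of $B$-clusters such that every $B$-cluster with components of size at most $s$ is contained in a member of the family.*

*Proof.* Call a clique *small* if it meets $B$ and has at most $s$ vertices. For a $B$-cluster $H$, obtain $\mathrm{ext}(H)$ by repeatedly adding a small clique not yet contained in the set, as long as this can be done while keeping a $B$-cluster.

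Define $\mathcal F(G)$ recursively. It contains $\mathrm{ext}(\emptyset)$, and it contains $\mathrm{ext}(Z\cup H')$ for every $B$-path $P$, every $B$-cluster $Z$ with $|Z|\le3s$, and every $H'\in\mathcal F(G-N[P\cup Z])$. Each recursive call decreases $\pi(B)$, so the depth is at most $k$ and the time bound follows.

Let $M$ be a $B$-cluster with small components. We show that $M$ lies in a member of $\mathcal F(G)$, by induction on $|V(G)|$ and then on $|M|$. The case $M=\emptyset$ is clear. Otherwise let $K$ be a component of $M$, and choose $H\in\mathcal F(G)$ containing $M\setminus K$. If $K\subseteq H$, we are done.

If not, then $H\cup K$ is not a $B$-cluster, by the definition of $\mathrm{ext}$. So the component of $H\cup K$ containing $K$ has two nonadjacent vertices. Hence there are components $K_1,K_2$ of $H$, possibly equal, such that $K\cup K_1\cup K_2$ is connected and is not a clique. By Lemma 3.3 this union contains a $B$-path $P$.

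Let $Z$ be the union of the components of $M$ that meet $N[P]$. Any such component other than $K$ lies in $H$ and is anticomplete to $K$, so it lies in $K_1$ or $K_2$. Each of these two cliques contains at most one component of $M$. Therefore $|Z|\le3s$. The set $M\setminus Z$ avoids $N[P\cup Z]$, so by induction it lies in some $H'\in\mathcal F(G-N[P\cup Z])$. Then $M\subseteq\mathrm{ext}(Z\cup H')$. ∎

### 4.2 Proof of Lemma 4.1

Fix $X$ with $G[X]$ $d$-degenerate. We construct an envelope of $X$, and then check that the construction involves few choices.

**Enlarging the solution.** Apply Lemma 3.4 to $X$ to obtain $C_0$. Let $M$ be the union of the components of $X\setminus C_0$ that meet $B$, and let $O=X\setminus(C_0\cup M)$. Then $O$ avoids $B$ and is anticomplete to $M$. Color $G[O]$ properly with $d+1$ colors.

Call a vertex of $B\setminus(X\cup N(M))$ *light* if it has at most one neighbor in each color class. Let $S$ be a maximal independent set of light vertices. Then $O\cup S$ is anticomplete to $M$ and induces a $(d+1)$-degenerate graph.

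Apply Lemma 3.4 to $O\cup S$ to obtain $C_1$. Let $M_1$ be the union of the components of $(O\cup S)\setminus C_1$ that meet $B$, and put

$$M^+=M\cup M_1,\qquad O_1=O\setminus(C_1\cup M_1).$$

The set $M^+$ is a $B$-cluster with components of size at most $d+2$, and it is anticomplete to $O_1$. Moreover,

$$S\subseteq C_1\cup M^+\qquad\text{and}\qquad X\subseteq C_0\cup C_1\cup M^+\cup O_1. \tag{1}$$

Choose $H_0\supseteq M^+$ from the family of Lemma 4.2 with $s=d+2$. Call a component of $H_0$ *occupied* if it meets $M^+$, and *empty* otherwise. An occupied component $K$ contains a whole component of $M^+$, and hence a vertex $b_K\in B\cap M^+$. This vertex has no neighbor in $O_1$; in particular $K\cap O_1=\emptyset$.

**Discarding the empty components.** Let $E$ be the set of vertices of $B\setminus(C_0\cup N[C_1])$ that lie in empty components. A vertex $a\in E$ is outside $N[M^+]$. Hence $a\notin X\cup N(M)$, and $a\notin N[S]$ by (1). By the maximality of $S$, the vertex $a$ has two neighbors in one color class.

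**Claim 4.3.** *There are a set $D\subseteq O$ with $|D|\le2k(d+1)$ and a family $\mathcal K$ of at most $k(d+1)$ empty components such that every vertex of $E$ lies in $N(D)$ or in a member of $\mathcal K$.*

*Proof.* We treat each color class separately. Initially, $A$ is the class and $T$ is the set of vertices of $E$ with at least two neighbors in $A$. While $T\ne\emptyset$, do the following.

1. Replace $A$ by a minimal subset in which every vertex of $T$ has at least two neighbors. By minimality, some $a\in T$ has exactly two neighbors $u,u'$ in $A$.
2. Add $u,u'$ to $D$, and add the component of $H_0$ containing $a$ to $\mathcal K$.
3. Remove $u,u'$ from $A$. Remove from $T$ the component of $a$ and all neighbors of $u$ and $u'$.

After a round, each vertex of $T$ still has two neighbors in $A$. The $B$-paths $uau'$ of different rounds are anticomplete. Indeed, the class is independent, $a$ has no neighbor left in $A$, and no vertex left in $T$ is adjacent to $u$, $a$, or $u'$. So there are at most $k$ rounds per class. ∎

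Let $H_1$ be the union of the components of $H_0$ that are not in $\mathcal K$ and contain a vertex of $B\setminus(C_0\cup N[C_1\cup D])$. By Claim 4.3, all these components are occupied. Also $M\subseteq H_1$, because every component of $M$ meets $B$, and $M$ avoids $C_0$ and is anticomplete to $C_1\cup D\subseteq O\cup S$.

**Separating the occupied components from $O_1$.**

**Claim 4.4.** *There are a set $D'\subseteq O_1$ with $|D'|\le k(d+1)$ and a family $\mathcal K'$ of at most $k$ components of $H_1$ such that every vertex of $H_1\cap N(O_1)$ lies in $N(D')$ or in a member of $\mathcal K'$.*

*Proof.* Start with $A=O_1$ and $T=H_1\cap N(O_1)$. While $T\ne\emptyset$, do the following.

1. Replace $A$ by a minimal subset in which every vertex of $T$ has a neighbor.
2. Choose $u\in A$ with at most $d$ neighbors in $A$. By minimality, $u$ is the only neighbor in $A$ of some $a\in T$. Add the component $K$ of $H_1$ containing $a$ to $\mathcal K'$.
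3. Move $N[u]\cap A$ from $A$ to $D'$, and remove $K\cup N(D')$ from $T$.

After a round, each vertex of $T$ still has a neighbor in $A$. Since $b_K$ has no neighbor in $O_1$, the path $uab_K$ is a $B$-path. If $u'a'b_{K'}$ comes from a later round, then $K'\neq K$, the vertex $u'$ is adjacent to none of $u,a,b_K$, and $u$ is adjacent to neither $a'$ nor $b_{K'}$. So these paths are pairwise anticomplete, and there are at most $k$ rounds. ∎

**The envelope.** Let $L$ be the union of the members of $\mathcal K'$, and define

$$C=X\cap(C_0\cup C_1\cup L),\qquad H=H_1\setminus\big(C\cup L\cup N(D')\big).$$

Each member of $\mathcal K'$ contains at most $d+1$ vertices of $X$, so $|C|=O(k(d+1))$. Since $M\subseteq H_1$ and $M$ is anticomplete to $D'$, we have $X\cap B\subseteq C_0\cup M\subseteq C\cup H$.

Suppose that $x\in X\setminus C$ has a neighbor $h\in H$. By Claim 4.4, $x\notin O_1$, so $x\in M^+$ by (1). Then $x$ and $h$ lie in the same component of $H_0$, so $x\in H_1\setminus L$. As $M^+$ is anticomplete to $D'$, we get $x\in H$. Thus $N(H)\cap X\subseteq C$, and $(C,H)$ is an envelope.

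Finally, $(C,H)$ is computed from $H_0$, the sets $C_0,C_1,D,D',C$, and the families $\mathcal K,\mathcal K'$. These sets and families have size $O(k(d+1))$, and the algorithm tries all possibilities. Each resulting set $H$ is a subset of $H_0$, so its components are cliques. ∎

## 5 Dynamic programming

A *labeling* $\sigma$ is a map from a subset of $V(G)$ to $\Lambda$, and $G[\sigma]$ is the labeled subgraph induced by its domain. Its weight is $\sum_v\omega(v,\sigma(v))$ for a given function $\omega\colon V(G)\times\Lambda\to\mathbb R$. A *solution* is a labeling with $G[\sigma]\models\Phi$. We assume that $\Phi$ implies $d$-degeneracy.

Fix a numbering $\iota$ of $V(G)\times\Lambda$. We compare labelings by weight and break ties by $\sum_v2^{\iota(v,\sigma(v))}$. This total order is preserved when two labelings are extended in the same way outside their domains. If a solution exists, let $\sigma^*$ be the largest one and $X^*$ its domain.

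**Lemma 5.1.** *Suppose that $\text{tree-}\pi(G)\le k$. Given a rooted binary tree decomposition with $O(n)$ nodes and, for each bag $B_t$, a list $\mathcal E_t$ of at most $m$ pairs $(C,H)$ with $|C|\le b$ that includes an envelope of $X^*$ at $B_t$, one can compute $\sigma^*$ in time $f(k,d,b,|\Phi|,|\Lambda|)\cdot m^3n^{O(d+1)}$. If there is no solution, the algorithm reports this.*

### 5.1 Dynamic programming states

A *cell* is a pair $(\gamma,U)$, where $\gamma$ is a labeling whose domain $C$ has at most $b$ vertices and $U\subseteq V(G)\setminus C$. The cell is *true* if $\gamma$ is a restriction of $\sigma^*$ and $N(U)\cap X^*\subseteq C$.

Consider a list of labelings $\rho$ with domains contained in $U$. To *prune* it for the cell $(\gamma,U)$, first discard each $\rho$ for which $G[\gamma\cup\rho]$ is not $d$-degenerate. Then keep only the largest $\rho$ for each type of $(G[\gamma\cup\rho],C)$. By Lemmas 3.2 and 3.5, this takes time $f\cdot n^{O(1)}$ per labeling. It leaves at most $\theta$ labelings, where $\theta$ is the number of types.

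**Lemma 5.2.** *If the cell is true and the list contains $\sigma^*|_U$, then $\sigma^*|_U$ survives pruning.*

*Proof.* It passes the degeneracy test. Let $\xi$ be the restriction of $\sigma^*$ to $X^*\setminus(C\cup U)$, a set anticomplete to $U$. If a larger labeling $\rho$ had the same type as $\sigma^*|_U$, then by Lemma 3.2 the labeling $\gamma\cup\rho\cup\xi$ would be a solution larger than $\sigma^*$. ∎

### 5.2 Proof of Lemma 5.1

Let $V_t$ be the union of the bags in the subtree rooted at $t$. Going bottom-up, we compute a list $\mathcal L_t$ of labelings with domains in $V_t$ that contains $\sigma^*|_{V_t}$. For every $(C,H)\in\mathcal E_t$ and every labeling $\gamma$ with domain $C$, perform three steps.

1. Let $K_1,K_2,\dots$ be the components of $H$. Start with the empty labeling. For $j=1,2,\dots$, extend each current labeling in all ways to at most $d+1$ vertices of $K_j$, and prune for $(\gamma,K_1\cup\dots\cup K_j)$.
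2. Let $U=V_t\setminus(B_t\cup C\cup N[H])$. In all ways, choose a labeling from the list of each child of $t$, restrict the chosen labelings to $U$, and take their union. Prune for $(\gamma,U)$. The unions are well defined because the sets $V_{t'}$ of the children partition $U$. At a leaf, this step yields the empty labeling.
3. For each $\rho$ from step 1 and $\rho'$ from step 2, add $(\gamma\cup\rho\cup\rho')|_{V_t}$ to $\mathcal L_t$.

Consider the iteration in which $(C,H)$ is an envelope of $X^*$ and $\gamma=\sigma^*|_C$. The cells of step 1 are true, and $X^*$ has at most $d+1$ vertices in each clique. By Lemma 5.2, step 1 produces $\sigma^*|_H$.

The envelope conditions give $X^*\cap V_t\subseteq C\cup H\cup U$. A neighbor of $U$ lies in $V_t$, since $U\subseteq V_t\setminus B_t$, and it lies outside $H$. Hence the cell of step 2 is true. By induction and Lemma 5.2, step 2 produces $\sigma^*|_U$. Step 3 then adds $\sigma^*|_{V_t}$.

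We have $|\mathcal L_t|\le m|\Lambda|^b\theta^2$ regardless of the lists of the children, which gives the running time. At the root, we test each listed labeling for $d$-degeneracy and then for $\Phi$. We return the largest one that passes, or report that none does. ∎

## 6 Proofs of Theorems 1.1 and 1.3

*Proof of Theorem 1.1.* Add to $\Phi$ the statement that every nonempty vertex set contains a vertex with at most $d$ neighbors in the set. Use one label for the basic problem. For the version with $Y\subseteq X$, use two labels, one marking $Y$ and the other having weight zero.

Run Lemma 3.1. If it returns a decomposition, apply Lemma 4.1 to each bag with $8k$ in place of $k$. Then apply Lemma 5.1, also with $8k$, and with $b=O(k(d+1))$ and $m=n^{O(k(d+1))}$. ∎

For Theorem 1.3 we use the envelopes of [3]. In our terminology, Section 4.1 of that paper proves the following, with $H$ the set of "dangling vertices".

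**Lemma 6.1** ([3])**.** *If $\mu(B)\le k$, one can list in time $n^{O(k(w+1))}$ pairs $(C,H)$, with $|C|=O(k(w+1))$ and $H$ an independent subset of $B$, so that every $X$ with $\mathrm{tw}(G[X])\le w$ has an envelope at $B$ in the list.*

*Proof of Theorem 1.3.* Take a decomposition from Lemma 3.1, and include the condition $\mathrm{tw}\le w_i$ in $\Phi_i$. The labels are the nonempty subsets of $\{1,\dots,c\}$, or only the singletons if the sets must be disjoint. A labeled vertex $v$ has weight $\omega(v)$. Put $X_i(\sigma)=\{v:i\in\sigma(v)\}$ and $X_i^*=X_i(\sigma^*)$.

A cell now also specifies sets $U_1,\dots,U_c\subseteq U$. Pruning discards $\rho$ unless $X_i(\rho)\subseteq U_i$ and $\mathrm{tw}(G[X_i(\gamma\cup\rho)])\le w_i$ for all $i$. The type of $\rho$ is the $c$-tuple of the types of these graphs over the sets $X_i(\gamma)$. A cell is true if $\gamma$ is a restriction of $\sigma^*$ and, for all $i$,

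$$X_i^*\cap U\subseteq U_i\qquad\text{and}\qquad N(U_i)\cap X_i^*\subseteq C.$$

The proof of Lemma 5.2 applies to each $i$, because $X_i^*\setminus(C\cup U)$ is anticomplete to $U_i$.

At a node $t$, try all choices of one pair $(C_i,H_i)$ from Lemma 6.1 for each $i$, and let $C=\bigcup_iC_i$. Suppose that each pair is an envelope of the corresponding $X_i^*$, and that $\gamma=\sigma^*|_C$.

- In step 1, process the vertices of $B_t\setminus C$ one at a time. Let $U$ be the processed set and $U_i=U\cap H_i$. These cells are true because $H_i$ is independent.
- In step 2, use $U=V_t\setminus(B_t\cup C)$ and $U_i=U\setminus N(H_i)$. Then $X_i^*\cap U\subseteq U_i$. A neighbor of $U_i$ in $X_i^*\setminus C$ lies in $V_t$ and outside $H_i$, hence in $U$, and hence in $U_i$. So this cell is true as well.

The rest of the proof of Lemma 5.1 is unchanged. ∎

## 7 Lower bounds

*Proof of Theorem 1.2.* Under ETH there is $\delta>0$ such that 3-Coloring of $N$-vertex graphs has no $O(2^{\delta N})$-time algorithm [18]. Choose $\varepsilon$ with $3^{6\varepsilon}<2^\delta$. Put $q=\lfloor(k+1)/4\rfloor$ and $r=qw\ge kw/6$. Split the vertices of a 3-Coloring instance $F$ into parts $F_1,\dots,F_r$ of size at most $\lceil N/r\rceil$. We may assume that each part is 3-colorable.

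Let $W$ be the $w$-th power of a path on $m=(4q-1)w$ vertices. Cut it into $4q-1$ consecutive blocks of size $w$. Every block is a clique, and the $2q$ odd-numbered blocks are pairwise anticomplete. Name the vertices of $q$ of the odd blocks $a_1,\dots,a_r$, and those of the other $q$ odd blocks $b_1,\dots,b_r$. Build $G$ as follows.

- Replace each vertex of $W$ by a clique, its *class*, and completely join the classes of adjacent vertices. The classes of $a_i$ and $b_i$ each have one vertex per proper 3-coloring of $F_i$. The other classes are singletons.
- Join a coloring in the class of $a_i$ to a coloring in the class of $b_j$ if they are incompatible. This means that they differ (for $i=j$), or that their union is improper (for $i\ne j$).
- For each class, add two new cliques of size $w$, its *guards*, each completely joined to the class.

One bag containing all classes is covered by $4q-1\le k$ cliques. Attaching a leaf bag for each guard, together with its class, shows that $\text{tree-}\alpha(G)\le k$.

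We claim that $F$ is 3-colorable if and only if some set $X$ of size at least $m(2w+1)$ satisfies $\mathrm{tw}(G[X])\le w$. Given a coloring, take the corresponding vertex from each class and all the guards. This induces $W$ with cliques of size $w+1$ attached at single vertices, a graph of treewidth $w$.

Conversely, if $X$ has $j\ge1$ vertices in a class, it has at most $j+2(w+1-j)$ vertices in the class and its guards. For $j=0$ it has at most $2w$. So $X$ has exactly one vertex in every class, and these vertices induce a supergraph of $W$. But $W$ already has $wm-\binom{w+1}2$ edges, the maximum possible for treewidth $w$. Hence the chosen colorings are compatible, and they color $F$.

The graph $G$ has $n=O(3^{N/r})$ vertices and is built in time $n^2N^{O(1)}$. As $\varepsilon kw\ge2$, an $O(n^{\varepsilon kw})$-time algorithm would decide 3-Coloring in time $3^{6\varepsilon N}N^{O(1)}$, a contradiction. ∎

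The next proof uses the *loom grids* of [5] and the separation argument of [5, 12].

*Proof of Proposition 1.4.* Let $F$ have vertices $1,\dots,r$ and edges $e_1,\dots,e_m$, with $m\ge1$. Create vertices $(i,j,+)$ and $(i,j,-)$ for each row $i\le r$ and column $j\le2m$. Two vertices are adjacent if they have the same column and opposite signs, or the same row and consecutive columns. For each edge $e_h=ab$, delete $(a,2h-1,+)$ and $(b,2h-1,-)$. The weight of a vertex is $r+1$ times the number of columns next to its own, plus a bonus of $1$ in the first column.

Ignoring bonuses, an independent set has weight at most $(r+1)(2m-1)$ in each row. Equality holds exactly when the row uses all odd columns or all even columns. The bonuses sum to at most $r$, so an optimum attains equality in every row. A set of rows can all use the odd columns exactly when it is independent in $F$. Hence the optimum is $r(r+1)(2m-1)$ plus the independence number of $F$.

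Take pairs of consecutive columns as bags. Every cycle contains two vertices of opposite signs in one column, and these dominate that column. For three pairwise anticomplete cycles, we thus get three distinct columns $j_1<j_2<j_3$. The first and third cycles avoid column $j_2$ and lie on opposite sides of it. So they do not meet a common bag. ∎

## 8 Anticomplete cycles and planar minors

Fix $t\ge2$. A *biclique* is a set of $2t$ vertices spanning a copy of $K_{t,t}$, not necessarily induced. A set is *free* if it contains no biclique. Let $\mathcal G_k$ be the class of graphs without $k$ pairwise anticomplete bicliques. Constants in this section may depend on $k$ and $t$.

**Theorem 8.1.** *For fixed $k$ and $t$, given $G\in\mathcal G_k$, one can list in polynomial time a family of free sets such that every independent set of $G$ is contained in one of them.*

The analogous statement for $t=1$ is the classical polynomial bound on the number of maximal independent sets in graphs without a large induced matching [2, 15].

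We use induction on $k$. For $k=1$, output $V(G)$. Let $k\ge2$. For each biclique $Q$ we have $G-N[Q]\in\mathcal G_{k-1}$, and we let $\mathcal Y(Q)$ be the family for this graph.

Given bicliques $Q_1,\dots,Q_r$, not necessarily distinct, and sets $Y_j\in\mathcal Y(Q_j)$, consider the vertices that are missing from fewer than $r/(2t)$ of the sets $Y_j$. We call this set an *$r$-majority set*. Any $2t$ of its vertices lie in a common $Y_j$, so it is free. For fixed $r$, all $r$-majority sets can be listed in polynomial time.

Call a vertex *bad* for $Q_1,\dots,Q_r$ if it lies in $N[Q_j]$ for at least $r/(2t)$ indices $j$. For an independent set $I$, choosing $Y_j\supseteq I\setminus N[Q_j]$ shows:

$$\text{the vertices of $I$ that are not bad lie in a single $r$-majority set.}\tag{2}$$

### 8.1 Bounded clique number

We use two facts about VC-dimension.

- If a hereditary class omits a bipartite graph, a co-bipartite graph, and a split graph, then the closed neighborhoods in its graphs form set systems of bounded VC-dimension [6].
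- For every $h$ and $\varepsilon>0$ there is $r$ with the following property. For any probability distribution $\nu$ on the points of a set system of VC-dimension at most $h$, there is a sequence of $r$ points from its support such that the fraction of them in each set $A$ of the system differs from $\nu(A)$ by less than $\varepsilon$ [26].

**Lemma 8.2.** *For fixed $s$, one can list in polynomial time a family $\mathcal M_s$ with the following property. For every set $Z$ with no clique of size $s$ and every independent set $I\subseteq Z$, some $Y\in\mathcal M_s$ contains $I$ and has $Y\cap Z$ free.*

*Proof.* The graph $G[Z]$ contains neither $K_s$ nor the disjoint union of $k$ copies of $K_{t,t}$ as an induced subgraph. So its closed neighborhoods have bounded VC-dimension.

The same holds for the sets $\{Q:y\in N[Q]\}$, where $y\in Z$ and $Q$ ranges over the bicliques in $Z$. Indeed, the trace of such a set on $m$ bicliques is determined by the trace of $N[y]$ on at most $2tm$ vertices. By the Sauer–Shelah lemma, the number of these traces is polynomial in $m$.

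Put $\varepsilon=1/(4t)$, and choose $r$ to give approximations with error less than $\varepsilon/(2t)$ in both systems. Let $\mathcal M_s$ consist of $\emptyset$, all $r$-majority sets, and all sets $V(G)\setminus N(D)$ with $|D|\le r$. The cases where $Z$ is free or $I$ is empty are trivial. Otherwise the minimax theorem leaves two possibilities.

*Case 1: some distribution on the bicliques in $Z$ has $\Pr[y\in N[Q]]\le\varepsilon$ for all $y\in I$.* Approximate it by $Q_1,\dots,Q_r$. No vertex of $I$ is bad, so $I$ lies in an $r$-majority set by (2).

*Case 2: some distribution $\nu$ on $I$ has $\nu(N[Q])\ge\varepsilon$ for all bicliques $Q\subseteq Z$.* Approximate it by $r$ points, forming a set $D\subseteq I$. Every biclique $Q\subseteq Z$ has a vertex $v$ with $\nu(N[v])\ge\varepsilon/(2t)$, so $Q$ meets $N[D]$. Since $D$ is independent and $G[Q]$ has no isolated vertex, $Q$ meets $N(D)$. Take $Y=V(G)\setminus N(D)$. ∎

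### 8.2 Shrinking the graph

We use the theorem of Erdős [14] that an $n$-vertex $k$-uniform hypergraph with no complete $k$-partite subhypergraph with parts of size $t$ has $O(n^{k-1/t^{k-1}})$ edges. Its case $k=2$ is the Kővári–Sós–Turán bound.

**Lemma 8.3.** *There are constants $s$, $n_0$, and $\eta>0$ such that, for $n\ge n_0$, one can list in polynomial time pairs $(Y,S)$ with the following properties. The set $Y$ has no clique of size $s$, we have $|S|\le n^{1-\eta}$, and every independent set lies in $Y\cup S$ for some pair.*

*Proof.* We may assume that $G$ contains a biclique. Set

$$\delta=\frac1{2kt^{k-1}},\qquad h=4t^2,\qquad r_0=\frac{4h}{\delta},\qquad r=2tr_0,\qquad e=h\binom r{r_0}.$$

A *base* is the union of an $r$-majority set and at most $e$ further vertices. It has no clique of size $s=2t+e$. We list $(F,\emptyset)$ for every base $F$. It remains to handle an independent set $I$ contained in no base.

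Choose a base $F$ maximizing $|F\cap I|$, and let $J=F\cap I$. Apply Lemma 8.2 to $Z=F\cup I$ to obtain $Y\in\mathcal M_{s+1}$, and let $A=F\cap Y$. Then

$$J\subseteq A\qquad\text{and}\qquad A\cup I\text{ is free}.$$

The algorithm tries all $F$ and $Y$, so we may assume that it knows $A$.

Start with $R=V(G)$. While some $2t$-element set $T\subseteq A$ has at least $n^{1-\delta}$ common neighbors in $R$, remove these neighbors from $R$ and put $T(v)=T$ for each of them. There are at most $n^\delta$ rounds. Let $W=V(G)\setminus R$ at the end. We treat $R$ and $W$ separately.

**Claim 8.4.** *The set $R$ contains fewer than $n^{1-\delta/2}$ disjoint bicliques.*

*Proof.* Otherwise, choose $Q_1,\dots,Q_r$ independently and uniformly from a family of at least $n^{1-\delta/2}$ disjoint bicliques in $R$. Fix an $h$-element set $J'\subseteq J$. If $J'\subseteq N[Q_j]$, then some vertex of $Q_j$ has $2t$ vertices of $J'$ in its closed neighborhood. As $J'$ is independent, they are all its neighbors.

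Every $2t$-element subset of $J'$ has fewer than $n^{1-\delta}$ common neighbors in $R$. Hence $\Pr[J'\subseteq N[Q_j]]\le2^hn^{-\delta/2}$. The probability that some $J'$ lies in $N[Q_j]$ for $r_0$ indices $j$ is therefore at most

$$n^h\binom r{r_0}\big(2^hn^{-\delta/2}\big)^{r_0}=O(n^{-h}).$$

For large $n$ there is an outcome where this does not happen. In it, any $r_0$ of the sets $N[Q_j]$ share fewer than $h$ vertices of $J$. So fewer than $e$ vertices of $J$ are bad. By (2), some base contains $J$ and one more vertex of $I$, contradicting the choice of $F$. ∎

Let $S_1$ be the union of a maximal family of disjoint bicliques in $R$. Then $|S_1|\le2tn^{1-\delta/2}$, and $R\setminus S_1$ is free.

Call $(v_1,\dots,v_k)\in W^k$ *separated* if there are $t$-element sets $P_i\subseteq T(v_i)$ such that the sets $P_i\cup\{v_i\}$ are pairwise anticomplete.

**Claim 8.5.** *There are $O(n^{k-\delta})$ separated tuples.*

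*Proof.* There are $O(n^{k\delta})$ choices of $P_1,\dots,P_k$. The tuples witnessed by one choice form a $k$-partite hypergraph on $k$ copies of $W$. If it had a complete $k$-partite subhypergraph with parts $L_1,\dots,L_k$ of size $t$, then the sets $P_i\cup L_i$ would be $k$ pairwise anticomplete bicliques. By Erdős's theorem, it has $O(n^{k-2k\delta})$ edges. Summing over the choices gives the bound. ∎

**Claim 8.6.** *There is a constant $\ell\ge k$ such that any $\ell$ vertices of $I\cap W$ include a separated tuple.*

*Proof.* For $x\in I\cap W$, the set $T(x)\cup\{x\}$ has $2t+1$ elements and lies in the free set $A\cup I$. Its only vertex in $I$ is $x$. Let $m\ge t$ be a large constant. If $\ell$ is large enough, the sunflower lemma gives $m$ of these sets whose pairwise intersections all equal one kernel.

The kernel is completely joined to the $m$ corresponding vertices $x$, so it has fewer than $t$ elements. For each of these $x$, choose a $t$-element set $P(x)\subseteq T(x)$ avoiding the kernel. The $m$ sets $P(x)\cup\{x\}$ are disjoint. Their union is free, so it spans $O(m^{2-1/t})$ edges. For large $m$, Turán's theorem gives $k$ of them that are pairwise anticomplete. ∎

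Call a sequence in $W^\ell$ *rich* if it has a repeated entry, or if $k$ of its entries form a separated tuple. By Claim 8.5, there are $O(n^{\ell-\delta})$ such sequences. For $j=\ell-1,\dots,0$, call a sequence in $W^j$ *rich* if at least $n^{1-\delta/(2\ell)}$ vertices of $W$ extend it to a rich sequence of length $j+1$.

If the empty sequence were rich, there would be at least $n^{\ell-\delta/2}$ rich sequences of length $\ell$. So for large $n$ it is not rich. On the other hand, every sequence in $(I\cap W)^\ell$ is rich by Claim 8.6.

Take a longest sequence over $I\cap W$, of length less than $\ell$, that is not rich. Let $S_2$ be the set of vertices extending it to a rich sequence. Then $I\cap W\subseteq S_2$ and $|S_2|<n^{1-\delta/(2\ell)}$.

Thus $I\subseteq(R\setminus S_1)\cup(S_1\cup S_2)$, and $|S_1\cup S_2|\le n^{1-\eta}$ for $\eta=\delta/(3\ell)$ and large $n$. The algorithm tries all sequences of length less than $\ell$, and lists the pair $(R\setminus S_1,\,S_1\cup S_2)$ whenever it meets the size bound. ∎

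### 8.3 Proofs of Theorems 8.1 and 1.5

*Proof of Theorem 8.1.* If $n<n_0$, list all free sets. Otherwise, for each pair $(Y,S)$ from Lemma 8.3, recursively compute the family for $G[S]$. For each of its members $Y'$ and each $Y''\in\mathcal M_{s+2t}$, output $(Y\cup Y')\cap Y''$ if this set is free.

For an independent set $I$, some choices satisfy $I\subseteq Y\cup S$ and $I\cap S\subseteq Y'$. The set $Y\cup Y'$ then contains $I$ and has no clique of size $s+2t$. So Lemma 8.2 provides a suitable $Y''$.

The running time, which also bounds the size of the output, satisfies $\tau(n)\le n^c\,\tau(n^{1-\eta})$ for a constant $c$. Therefore

$$\tau(n)=O\big(n^{c(1+(1-\eta)+(1-\eta)^2+\cdots)}\big)=O(n^{c/\eta}).\qquad∎$$

*Proof of Theorem 1.5.* Let $t=\max(2,|V(\Gamma)|)$. Every biclique contains a minor model of $\Gamma$, so the input graph is in $\mathcal G_k$. Compute the family of Theorem 8.1.

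For fixed $k$, $t$, and planar $\Gamma$, graphs with no $K_{t,t}$ subgraph and no $k$ pairwise anticomplete models of $\Gamma$ have treewidth $O(\log n)$. This is proved in [4] for $\Gamma=K_3$ and in [9] in general. For each member of the family, we can therefore find a tree decomposition of width $O(\log n)$ in polynomial time [19], and solve MWIS by the usual dynamic programming. The best of these solutions is optimal for $G$. ∎

## 9 Conclusions

The theorem of Bodlaender, Fomin, and Korhonen holds for induced $P_3$-packing treewidth, and its optimal exponent under ETH is $\Theta(kw)$. Two natural extensions are not proved here.

The first is a polynomial-time algorithm for bounded induced $P_4$-packing treewidth, where MWIS is known to be quasipolynomial [24]. Lemma 4.2 relies on a component of the cover containing few solution vertices, and this fails when cliques are replaced by $P_4$-free graphs.

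The second is to extend Theorem 1.5 from independent sets to all bounded-treewidth induced subgraphs satisfying a $\mathsf{CMSO}_2$-sentence. Our last step does not give this directly, since general $\mathsf{CMSO}_2$ dynamic programming is not single-exponential in the width of the decomposition.

## References

1. T. Abrishami, M. Chudnovsky, M. Pilipczuk, P. Rzążewski, S. Thomassé. Induced subgraphs of bounded treewidth and the container method. SODA 2021.
2. E. Balas, C. S. Yu. On graphs with polynomially solvable maximum-weight clique problem. *Networks*, 1989.
3. H. L. Bodlaender, F. V. Fomin, T. Korhonen. Finding sparse induced subgraphs on graphs of bounded induced matching treewidth. SODA 2026; arXiv:2507.07975.
4. M. Bonamy, É. Bonnet, H. Déprés, L. Esperet, C. Geniet, C. Hilaire, S. Thomassé, A. Wesolek. Sparse graphs with bounded induced cycle packing number have logarithmic treewidth. *J. Combin. Theory Ser. B*, 2024.
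5. É. Bonnet, Y. Chang. Max Independent Set remains NP-hard when excluding a planar induced minor (and more). arXiv:2609.11285.
6. N. Bousquet, A. Lagoutte, Z. Li, A. Parreau, S. Thomassé. Identifying codes in hereditary classes of graphs and VC-dimension. *SIAM J. Discrete Math.*, 2015.
7. N. Bousquet, A. Lagoutte, S. Thomassé. Clique versus independent set. *European J. Combin.*, 2014.
8. A. Brandstädt, R. Mosca. Maximum weight independent set for $\ell$claw-free graphs in polynomial time. *Discrete Appl. Math.*, 2018.
9. M. Chudnovsky, A. Reinald, S. Thomassé. Forbidding anticomplete planar minors: induced Erdős–Pósa property and Maximum Independent Set in QP. arXiv:2607.09646.
10. B. Courcelle. The monadic second-order logic of graphs I. *Inform. and Comput.*, 1990.
11. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.
12. J. Czyżewska, T. Masařík, M. Pilipczuk, P. Rzążewski. What remains of the planar induced minor conjectures? arXiv:2611.09627.
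13. C. Dallard, F. V. Fomin, P. A. Golovach, T. Korhonen, M. Milanič. Computing tree decompositions with small independence number. ICALP 2024.
14. P. Erdős. On extremal problems of graphs and generalized graphs. *Israel J. Math.*, 1964.
15. M. Farber. On diameters and radii of bridged graphs. *Discrete Math.*, 1989.
16. F. V. Fomin, I. Todinca, Y. Villanger. Large induced subgraphs via triangulations and CMSO. *SIAM J. Comput.*, 2015.
17. E. Galby, P. T. Lima, A. Munaro, A. Nikabadi. Maximum list $r$-colorable induced subgraphs in $kP_3$-free graphs. ESA 2025.
18. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.*, 2001.
19. T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.
20. J. Lagergren, S. Arnborg. Finding minimal forbidden minors using a finite congruence. ICALP 1991.
21. P. T. Lima, M. Milanič, P. Muršič, K. Okrasa, P. Rzążewski, K. Štorgel. Tree decompositions meet induced matchings: beyond Max Weight Independent Set. ESA 2024.
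22. D. Lokshtanov, M. Pilipczuk, P. Rzążewski. Finding large sparse induced subgraphs in graphs of small (but not very small) tree-independence number. arXiv:2601.15861.
23. S. Moran, A. Yehudayoff. Sample compression schemes for VC classes. *J. ACM*, 2016.
24. A. Nikabadi, P. Rzążewski. Induced packing treewidth. arXiv:2607.07595.
25. P. D. Seymour, R. Thomas. Graph searching and a min-max theorem for tree-width. *J. Combin. Theory Ser. B*, 1993.
26. V. N. Vapnik, A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.*, 1971.
27. N. Yolov. Minor-matching hypertree width. SODA 2018.
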